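\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,natbib}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Assouad Cubes and the Existence of Unenhanceable Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{kp19} proved that, under local asymptotic normality and a slowly diverging dimension, every test misses some alternative that another test detects. We identify the cause of such blind spots without assuming any smoothness. For i.i.d.\ location models in which Kullback--Leibler divergence and squared Hellinger distance are comparable, we prove a dichotomy. If the model contains arbitrarily large Assouad cubes, then along a suitable growth rate of the dimension every test has a removable blind spot. If it does not, a single test detects every alternative near the null with the sample size needed by the Neyman--Pearson test for that alternative, up to a constant that is free of the dimension. The answer thus depends only on the pairwise Hellinger distances, up to constant factors. Large cubes force blind spots at some null in models without a location structure as well. Under bounded likelihood ratios, a $k$-dimensional cube in a location model costs at least a factor $\log k$ in sample size, and this bound is sharp. The number of parameters is not decisive: regressions with irregular errors admit unenhanceable tests with arbitrarily many regressors, whereas some one-parameter location families admit none.
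\end{abstract}

\section{Introduction}

The power enhancement principle of \cite{fan} improves a test by combining it with a second test whose size tends to zero. \cite{kp19} asked whether there are tests that cannot be improved in this way, and gave two answers for regular models. In a fixed dimension such \emph{unenhanceable} tests exist. Under local asymptotic normality (LAN) they cease to exist as soon as the dimension diverges slowly, and under an additional embedding condition they do not exist at any diverging rate. Every test then has \emph{blind spots}: alternatives that it misses although they can be told apart from the null.

These results suggest that blind spots are the price of having many parameters. Under LAN, however, the number of parameters also determines the local geometry of the model, so the two cannot be separated. This leaves two questions:
\begin{itemize}
\item Which property of a model is responsible for blind spots?
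\item Are there models with many parameters in which one test detects every alternative that can be detected?
\end{itemize}

We answer both questions for location models, a class that includes linear regression with random covariates and a known error law. The relevant object is the hypercube of distributions that \cite{assouad} introduced to bound estimation risks. Our results are as follows.

Large Assouad cubes produce blind spots at some null hypothesis in any i.i.d.\ model in which Kullback--Leibler divergence and squared Hellinger distance are comparable (Theorem~\ref{thm:general}). In location models satisfying this comparison, cubes are the \emph{only} cause of blind spots near the null (Theorem~\ref{thm:main}, the main result). When they are absent, there is a test whose type~II error against $\theta$ is at most $C\exp(-nh(\theta)/C)$, where $h(\theta)$ is the squared Hellinger distance from the null and $C$ depends neither on the sample size $n$ nor on the dimension. Theorem~\ref{thm:log} and Example~\ref{ex:sharp} show that the loss in sample size which a $k$-dimensional cube guarantees is of exact order $\log k$.

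We then turn to regression. If $h$ grows like $|t|^q$ with $q<2$ under a shift $t$ of the errors, and the covariates satisfy a weak moment comparison, unenhanceable tests exist for any number of regressors (Theorem~\ref{thm:reg}). For arbitrary bounded covariates and a smaller class of error laws, we determine exactly when they exist (Theorem~\ref{thm:design}). The impossibility result for regular regressions is the endpoint $q=2$ of this classification.

\subsection{Asymptotic enhanceability in a regression with exponential errors}\label{sec:ill}

Let $(x_i,y_i)$ be i.i.d.\ with $y_i=x_i'\theta+u_i$, where $\theta\in\R^d$ and $u_i$ is standard exponential and independent of $x_i$. We test $\theta=0$. Here $h(\theta)=2\E(1-e^{-|x'\theta|/2})$, and a sequence $\theta_n$ can be detected by some test of vanishing size if and only if $nh(\theta_n)\to\infty$.

Suppose first that $x\sim N(0,I_d)$, and reject if some $y_i$ is negative. This test has size zero. Under $\theta$, a response is negative with probability $\frac12\E(1-e^{-|x'\theta|})\ge h(\theta)/4$. The type~II error is thus at most $e^{-nh(\theta)/4}$, and the test has no blind spots, however large $d$ is.

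Suppose next that $x$ is uniform on the canonical basis $e_1,\dots,e_d$, with $d\to\infty$ and $d\log d=o(n)$. Put $t=d\log d/(2n)$. The alternatives $te_1,\dots,te_d$ satisfy $nh(te_j)\sim\frac12\log d$, so each is detectable. Their uniform mixture has $\chi^2$-divergence at most $d^{-1}\exp(n(e^t-1)/d)\to0$ from the null. Hence every test of asymptotic size below one misses one of them.

The two models have the same errors and the same number of parameters. They differ in their geometry. In the first, $h(\theta)$ is locally proportional to $\|\theta\|_2$, so $k$ equal steps along different axes increase $h$ only by a factor $\sqrt k$. In the second, $h(\theta)$ is locally proportional to $\|\theta\|_1$, and the steps add up. Theorem~\ref{thm:main} shows that this distinction decides the matter also when likelihood ratios are bounded, so that no observation is impossible under the null.

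\subsection{Related literature}

The closest work is \cite{kp19}, whose definitions we use. Their framework allows dependent data, which ours does not, but their impossibility results rest on LAN. The follow-up articles \cite{kp23,kp24} compare consistency sets in sequence models. \cite{janssen} shows that the local power of a goodness-of-fit test is concentrated on finitely many directions, and \cite{ingster} treat minimax testing and the second moment method in Gaussian models. \cite{lecam73} and \cite{birge} construct tests against complements of Hellinger balls, and bounded metric dimension suffices for their tests to attain the two-point rate. Our condition is much weaker: the first model of Section~\ref{sec:ill} has metric dimension of order $d$.

Irregular models of fixed dimension are studied by \cite{ih}, \cite{hp} and \cite{ch}. \cite{so} obtain optimal tests for a scalar parameter that moves the boundary of the support. \cite{cv} ask when two-point rates are attainable in \emph{estimating} a univariate location. That the responses alone carry dimension-free information about a regression vector is known for Gaussian errors \citep{itv}, where it yields the rate $n^{-1/4}$ rather than the two-point rate $n^{-1/2}$.

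Several ideas come from outside statistics. Characterizations by uniformly contained cubes go back to \cite{mp} for Banach spaces and to \cite{bmw} for metric spaces. Our extraction of nearly orthogonal vectors from a cube follows the blocking argument of \cite{james}, and the use of Ramsey's theorem on Hamming graphs is in the spirit of \cite{kr}. Lemma~\ref{lem:walk} adapts the entropy method for random walks of \cite{kv}. We are not aware of an earlier result that characterizes testability through cubes.

\section{Framework}\label{sec:frame}

For probability measures with densities $p$ and $q$ we write $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. Further, $\KL(P\|Q)$ is the Kullback--Leibler divergence and $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. Recall that $H^2\le\KL$.

A \emph{location model} of dimension $d$ consists of a probability measure $P_0$ and bimeasurable bijections $T_\theta$, $\theta\in\R^d$, of its sample space with $T_\theta T_{\theta'}=T_{\theta+\theta'}$. We set $P_\theta=P_0\circ T_\theta^{-1}$ and $h(\theta)=H^2(P_\theta,P_0)$. Divergences between $P_\theta$ and $P_{\theta'}$ depend only on $\theta-\theta'$, and $h(-\theta)=h(\theta)$. No continuity or differentiability in $\theta$ is assumed.

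An \emph{array} consists of a location model $\{P_{d,\theta}\}$ and a convex parameter space $\Theta_d=-\Theta_d\subseteq\R^d$ for each $d$ in a nonempty set $\mathcal D\subseteq\N$. Given a non-decreasing sequence $d(n)$ in $\mathcal D$, we observe $n$ independent draws from $P_{d(n),\theta}$ and test
\[
H_0:\theta=0\quad\text{against}\quad H_1:\theta\in\Theta_{d(n)}\setminus\{0\}.
\]
Expectation under $P_{d,\theta}^n$ is denoted by $\E_{n,d,\theta}$. We drop the index $d$ when it is fixed.

\begin{example}[Linear regression]\label{ex:reg}
Let $y=x'\theta+u$, where $x\in\R^d$ is observed and $u$ is independent of $x$ with known law $F$ and density $f$. This is a location model with $T_\theta(x,y)=(x,y+x'\theta)$. Let $F_t$ be the law of $u+t$ and put $h_F(t)=H^2(F_t,F)$. Then
\[
h(\theta)=\E\,h_F(x'\theta),\qquad \KL(P_\theta\|P_0)=\E\,\KL(F_{x'\theta}\|F).
\]
Near zero, $h_F(t)$ is of order $|t|^q$ with $q=2$ for regular densities and $q=1$ for densities with a jump. The exponent is $q=1+2\gamma$ for the cusp $f(u)\propto e^{-|u|^\gamma}$ with $0<\gamma<1/2$, and it equals the shape parameter for gamma and Weibull densities of shape below $2$ \citep[Chapters V and VI]{ih}.
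\end{example}

\section{Asymptotic enhanceability and Assouad cubes}

\begin{definition}[\citealp{kp19}]
A sequence of tests $\varphi_n$ is \emph{asymptotically enhanceable} if there are tests $\psi_n$ and parameters $\theta_n\in\Theta_{d(n)}$ such that
\[
\E_{n,d(n),0}\psi_n\to0,\qquad \E_{n,d(n),\theta_n}\psi_n\to1,\qquad \liminf_{n}\E_{n,d(n),\theta_n}\varphi_n<1.
\]
Otherwise it is \emph{unenhanceable}.
\end{definition}

\begin{remark}\label{rem:hell}
The Hellinger affinity of $P_\theta^n$ and $P_0^n$ is $(1-h(\theta)/2)^n$. Hence suitable $\psi_n$ exist for a given $\theta_n$ if and only if $nh_{d(n)}(\theta_n)\to\infty$, and $\varphi_n$ is unenhanceable if and only if it is consistent against all such sequences. Moreover, for $h(\theta)\le1$ the two error probabilities of any test sum to at least $\frac12e^{-2nh(\theta)}$, even if the test is designed for $\theta$.
\end{remark}

For a vector $z$, let $|z|$ be the number of its nonzero entries.

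\begin{definition}
Let $c\in(0,1]$. Probability measures $Q_v$, $v\in\{0,1\}^k$, form a \emph{$(k,c)$-cube} with edge length $\eps>0$ if
\[
H^2(Q_v,Q_w)\le\eps\ \text{ whenever }|v-w|=1,\qquad H^2(Q_v,Q_w)\ge c\eps|v-w|\ \text{ for all }v,w.
\]
In a location model, a set $S\subseteq\R^d$ \emph{contains a $(k,c)$-cube} if there are $\theta_1,\dots,\theta_k$ and $\eps>0$ such that
\begin{equation}\label{eq:cube}
h(\theta_i)\le\eps,\qquad \sum_i z_i\theta_i\in S,\qquad h\Big(\sum_i z_i\theta_i\Big)\ge c\eps|z|
\end{equation}
for all $i$ and all $z\in\{-1,0,1\}^k$. The measures $P_{\sum v_i\theta_i}$ then form a $(k,c)$-cube. An array \emph{has large cubes} if there is a $c>0$ such that, for every $k$, some $k^{-1}\Theta_d$ contains a $(k,c)$-cube.
\end{definition}

These are the configurations from which Assouad's lemma derives a lower bound of order $k/n$ for estimation under squared Hellinger loss. The factor $k^{-1}$ only requires the cubes to be found close to the null.

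\section{Main question}

We work under the following comparison, which is common in minimax theory \citep[cf.][]{yb}.

\begin{assumption}\label{as:kl}
There is a $\kappa\ge1$ such that $\KL(P_{d,\theta}\|P_{d,0})\le\kappa h_d(\theta)$ for all $d\in\mathcal D$ and $\theta\in\Theta_d$.
\end{assumption}

It holds whenever the likelihood ratios are uniformly bounded, and also for the Gaussian location model on the unit ball. It does not restrict the smoothness of the model. The question we address is:
\begin{center}
\emph{Which arrays admit unenhanceable tests of size smaller than one at every growth rate of the dimension?}
\end{center}
Whether a composite alternative can be tested depends on the mixtures of its members, and these are not determined by pairwise distances. It is therefore not clear beforehand that the question has an answer in terms of $h$.

\section{Asymptotic enhanceability without smoothness}

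All proofs are in Section~\ref{sec:app}.

\subsection{Cubes produce blind spots}

Our first result needs no location structure.

\begin{theorem}\label{thm:general}
For all $c\in(0,1]$, $\kappa\ge1$ and $r,\beta>0$ there is a $K\in\N$ with the following property. Let $\{Q_v\}$ be a $(K,c)$-cube such that $\KL(Q_v\|Q_w)\le\kappa H^2(Q_v,Q_w)$ for all $v,w$. Then there are a vertex $v$, a nonempty set $W$ of vertices and a sample size $n$ such that
\[
nH^2(Q_v,Q_w)\ge r\ \text{ for all }w\in W,\qquad \TV\Big(Q_v^n,\ \frac1{|W|}\sum_{w\in W}Q_w^n\Big)\le\beta .
\]
\end{theorem}

For large $r$, each $Q_w^n$ is easily told apart from $Q_v^n$. Yet every test of $Q_v^n$ has power at most its size plus $\beta$ against one of them.

\subsection{A dichotomy for location models}

For $\tau\in(0,1]$, the \emph{$\tau$-array} is obtained by replacing each $\Theta_d$ with $\tau\Theta_d$.

\begin{theorem}\label{thm:main}
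Let an array satisfy Assumption~\ref{as:kl}.
\begin{enumerate}
\item If the array does not have large cubes, there is a $\tau>0$ with the following property. For every $\alpha\in(0,1)$ there is a $C<\infty$ such that, for all $n$ and $d$, some test $\varphi$ of size $\alpha$ satisfies
\begin{equation}\label{eq:oracle}
\E_{n,d,\theta}(1-\varphi)\le C\exp\big(-nh_d(\theta)/C\big)\quad\text{for all }\theta\in\tau\Theta_d.
\end{equation}
In particular, for every sequence $d(n)$ the $\tau$-array admits unenhanceable tests of size $\alpha$.
\item If the array has large cubes, then for every $\tau\in(0,1]$ there is a non-decreasing sequence $d(n)$ in $\mathcal D$ such that, in the $\tau$-array, every sequence of tests with asymptotic size smaller than one is asymptotically enhanceable.
\end{enumerate}
\end{theorem}

Three consequences deserve mention.
\begin{itemize}
\item The qualitative property implies the quantitative one. If unenhanceable tests of size below one exist at all growth rates, then \eqref{eq:oracle} holds near the null. By Remark~\ref{rem:hell}, ignorance of the alternative then costs only a constant factor in sample size.
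\item Two arrays that satisfy Assumption~\ref{as:kl} on the same parameter spaces, and whose functions $h_d$ agree up to constant factors, fall into the same case.
\item The test in Part~1 is a Bonferroni combination of sample averages of truncated likelihood ratios, with boundedly many averages for each dyadic range of $h$.
\end{itemize}

In the Gaussian location model the vectors $k^{-2}e_1,\dots,k^{-2}e_k$ generate large cubes. The next example shows that a growing dimension is not needed for Part~2.

\begin{example}[Blind spots with a single parameter]\label{ex:one}
Let $a_1,a_2,\dots$ list the numbers $4^{-k}/k$ for $k=1,2,\dots$, the $k$-th being repeated $k$ times. Let $\omega_1=1$, and let $\omega_j/\omega_{j-1}$ be an even integer not smaller than $\pi/a_j$. Consider the shifts by $\theta\in[-1,1]$ of the continuous density $1+\sum_ja_j\cos(\omega_jy)$ on the circle $\R/2\pi\mathbb Z$ with its uniform probability measure. The density lies in $[2/3,4/3]$, so Assumption~\ref{as:kl} holds. By Parseval's identity, $h(\theta)$ equals $\sum_ja_j^2(1-\cos\omega_j\theta)$ up to absolute constants.

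Fix $k\ge2$, put $a=4^{-k}/k$, and take $\theta_i=\pi/\omega_i$ for the $k$ indices with $a_i=a$. The phase $\omega_j\theta_i$ is a multiple of $2\pi$ for $j>i$, equals $\pi$ for $j=i$, and is at most $a$ for $j<i$. Hence $h(\theta_i)$ is at most a constant times $a^2$. If $z_j\ne0$, then $\omega_j\sum_iz_i\theta_i$ is within $ka\le1/4$ of $\pi$ modulo $2\pi$, so $h(\sum z_i\theta_i)$ is at least a constant times $a^2|z|$. Finally, $|\sum z_i\theta_i|\le ka\le1/k$. The array with $\mathcal D=\{1\}$ thus has large cubes, and every test of asymptotic size below one is enhanceable.
\end{example}

\begin{remark}
Assumption~\ref{as:kl} cannot simply be dropped. Shifts of the uniform distribution on $[0,1]^d$ have large cubes, since $h(\theta)$ is locally of order $\|\theta\|_1$. Yet the test that rejects when an observation falls outside $[0,1]^d$ has type~II error $(1-h(\theta)/2)^n$.
\end{remark}

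\subsection{The cost of a cube}

\begin{theorem}\label{thm:log}
Let $c\in(0,1]$ and $M<\infty$. There are constants $k_0$ and $C$, depending only on $c$ and $M$, such that the following holds for $k\ge k_0$. Consider a location model with $P_\theta\le MP_0$ for all $\theta$ in a symmetric set $\Theta$ that contains a $(k,c)$-cube. Then there are a finite set $U\subseteq\Theta$ and a number $0<b\le6/(c\sqrt k)$ such that $cb/3\le h(u)\le b$ for all $u\in U$, and every test $\varphi$ based on any number $n$ of observations satisfies
\[
\min_{u\in U}\E_{n,u}\varphi\le\E_{n,0}\varphi+C\sqrt{nb/\log k}.
\]
\end{theorem}

Blind spots therefore extend to alternatives with $nh$ of order $\log k$. In the Gaussian model of dimension $k$ they extend to order $\sqrt k$ \citep{ingster}. The next example shows that this classical rate cannot be deduced from the distances within a cube.

\begin{example}[The order $\log k$ is sharp]\label{ex:sharp}
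Let $d\ge8$ and $q=2-2/\log d$. Let $W$, $x$ and $u$ be independent, with $\Pr(W>w)=w^{-q}$ for $w\ge1$, $x\sim N(0,I_d)$, and $u$ having density proportional to $1+\frac12\cos u$ on the circle. We observe $W$, $x$ and $y=Wx'\theta+u$ modulo $2\pi$. Likelihood ratios are bounded by $3$. Up to absolute constants, $h(\theta)$ equals $\E\min(W^2s^2,1)$ with $s=\|\theta\|_2$, and for $s\le1$
\[
\E\min(W^2s^2,1)=s^q\big(1-\tfrac q2s^{2-q}\big)\log d .
\]
The bracket lies in $[1/2,1]$ for $s\le1/d$, and $|z|^{q/2}\ge|z|/e$ for $|z|\le d$. So the vectors $d^{-2}e_i$ generate a $(d,c)$-cube with an absolute constant $c$.

For $s=2^{-j}\le1$, the statistic $\one\{W>1/s\}\cos y$ has second moment at most $s^q$. Under any $\theta$ with $\|\theta\|_2\ge s$, its mean is smaller than under the null by at least $\frac14(1-e^{-1/2})s^q$. Compare each sample average with the midpoint of this gap, for all $j$ with $ns^q$ above a large constant. Bernstein's inequality and a union bound give a test of size at most $\alpha$ with type~II error at most
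\[
C\exp\big(-n\min(\|\theta\|_2,1)^q/C\big)\le C'\exp\big(-nh(\theta)/(C'\log d)\big)
\]
for all $\theta\in\R^d$, where $C$ and $C'$ depend only on $\alpha$.
\end{example}

\subsection{Linear regression}

We return to Example~\ref{ex:reg}. The first result covers errors with jumps, cusps, poles or a bounded support. It does not require Assumption~\ref{as:kl}, and it holds on all of $\R^d$.

\begin{theorem}\label{thm:reg}
Suppose that, for some $q\in(0,2)$ and $c_1,c_2>0$,
\[
c_1\min(|t|,1)^q\le h_F(t)\le c_2|t|^q\quad\text{for all }t\in\R.
\]
Let $\alpha,\beta\in(0,1)$. There are a $C<\infty$ and tests $\varphi_n$ of size $\alpha$, depending on the data only through $y_1,\dots,y_n$, such that
\[
\E_{n,d,\theta}(1-\varphi_n)\le C\exp(-nh_d(\theta)/C)\quad\text{for all }n,\ d\text{ and }\theta\in\R^d,
\]
whenever the covariates are square integrable and satisfy $\E|x'\theta|\ge\beta(\E(x'\theta)^2)^{1/2}$ for all $\theta$. These tests are unenhanceable for every sequence $d(n)$.
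\end{theorem}

The moment comparison holds with an absolute $\beta$ for Gaussian and log-concave covariates and for independent random signs. It fails for the dummy variables of Section~\ref{sec:ill}. The second result draws the exact line between these cases.

\begin{theorem}\label{thm:design}
Suppose that $c_1|t|^q\le h_F(t)\le\KL(F_t\|F)\le c_2|t|^q$ for $|t|\le1$, where $q\in(0,2]$ and $c_1,c_2>0$. Let $x^{(1)},x^{(2)},\dots$ be bounded random variables, let the $d$-th model use the first $d$ of them as covariates, and put $\Theta_d=\{\theta:|x'\theta|\le1\text{ a.s.}\}$. Consider the following condition.
\begin{enumerate}
\item[(C)] There is a $c>0$ such that, for every $k$, the linear span of the $x^{(j)}$ contains $w_1,\dots,w_k$ with $\E|w_i|^q\le1$ and $\E|\sum_iz_iw_i|^q\ge c|z|$ for all $z\in\{-1,0,1\}^k$.
\end{enumerate}
If (C) fails, the conclusion of Part~1 of Theorem~\ref{thm:main} holds. If (C) holds, then for every $\tau\in(0,1]$ and \emph{every} non-decreasing unbounded $d(n)$, all sequences of tests of asymptotic size below one are asymptotically enhanceable in the $\tau$-array.
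\end{theorem}

For $q=2$, condition (C) says that the span is infinite-dimensional, so that for regular errors the dimension does decide. For $1\le q<2$, by the theorem of \cite{mp}, it says that the span contains the spaces $\ell_q^k$ uniformly. For $q<2$ it holds for infinitely many dummy variables with disjoint supports and fails for independent signs.

\section{Conclusion}

In location models, blind spots are caused by Assouad cubes. Smoothness matters because in a smooth model every new parameter adds a dimension to a cube. Without smoothness, many parameters may be harmless and a single one may be too many. When cubes are absent there is no need to choose which alternatives to prioritize, apart from constant factors in the sample size.

The results have limits. They concern i.i.d.\ data and simple null hypotheses, and the converse to Theorem~\ref{thm:general} is proved only for location models. Part~1 of Theorem~\ref{thm:main} holds on the smaller sets $\tau\Theta_d$, and its constant comes from Ramsey's theorem and is very large. The proof of Theorem~\ref{thm:reg} avoids both drawbacks. The blind spots in Part~2 occur along a subsequence of sample sizes, as the definition of enhanceability permits. Effective constants, and nuisance parameters such as an unknown error law, are left open.

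\section{Appendix}\label{sec:app}

We use three published results.
\begin{itemize}
\item \cite{ramsey}: given $m$, $s$ and a number of colours, there is an $N$ such that for every colouring of the $m$-subsets of $\{1,\dots,N\}$, some $s$-element set has all its $m$-subsets of one colour.
\item \cite{kst}: a bipartite graph on $N+N$ vertices with no complete $s\times s$ subgraph has at most $(s-1)^{1/s}N^{2-1/s}+sN$ edges.
\item \citet[Section 16.4]{lecam86}: if $\mathcal Q$ is a convex dominated set with $H^2(P,Q)\ge\gamma$ for all $Q\in\mathcal Q$, then for every $n$ there is a test of $P^n$ against $\{Q^n:Q\in\mathcal Q\}$ whose error probabilities are all at most $2e^{-n\gamma/2}$.
\end{itemize}
If $R=dQ/dP$ and $M>e$, the formula $\KL(Q\|P)=\int(R\log R-R+1)\,dP$ gives
\begin{equation}\label{eq:tail}
Q(R>M)\le\KL(Q\|P)/(\log M-1).
\end{equation}

\subsection{Stars are undetectable}

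Near-orthogonality of the vectors $\sqrt{dP_j}-\sqrt{dP_0}$ does not imply that the mixture of the $P_j$ is close to $P_0$, because their squares may be correlated. We control the squares by adding a second, complex coordinate.

Fix $M\ge e^2$ and put $t=1/\log M\le1/2$. For mutually absolutely continuous $P,Q$ with positive densities $p,q$, let
\[
G(P,Q)=\int|q^{1/2}-p^{1/2}|^2+\int|q^{1/2+\mathrm it}-p^{1/2+\mathrm it}|^2 .
\]
This is a squared Hilbert space distance. It does not depend on the dominating measure, since with $R=q/p$,
\[
G(P,Q)=2H^2(P,Q)+2\int\sqrt R\,(1-\cos(t\log R))\,dP .
\]
The inequality $y\log^2y\le(y-1)^2$ at $y=\sqrt R$ bounds the last term by $4t^2H^2(P,Q)$. Hence
\begin{equation}\label{eq:G}
2H^2\le G\le3H^2 .
\end{equation}
We call mutually absolutely continuous $P_1,\dots,P_N$ an \emph{$(N,b,\delta)$-star} around an equivalent measure $P_0$ if $G(P_0,P_j)\le b$ for all $j$ and $G(P_i,P_j)\ge2(1-\delta)b$ for $i\ne j$.

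\begin{lemma}\label{lem:star}
Let $N\ge2$. Suppose that the likelihood ratios $R_j=dP_j/dP_0$ of an $(N,b,\delta)$-star satisfy $P_j(R_j>M)+P_0(R_j<1/M)\le\eta b$ for all $j$. Put $B=8M\log^4M$ and $\omega=8\eta+B\delta+12B/\log N$. Then, for every $n$,
\[
\TV\Big(P_0^n,\ \frac1N\sum_jP_j^n\Big)\le\sqrt{nb\,\omega}.
\]
\end{lemma}

\begin{proof}
Norms and real inner products are taken in $L^2(P_0)$, and a bar with subscript $J$ denotes an average over $j\in J$.

\emph{Step 1: averages are short.} Put $a_j=\sqrt{R_j}-1$ and $\xi_j=(a_j,R_j^{1/2+\mathrm it}-1)$. Then $\|\xi_j\|^2\le b$, and $\langle\xi_i,\xi_j\rangle\le\delta b$ for $i\ne j$. Therefore $\|\bar\xi_J\|^2\le(\delta+1/|J|)b$ for every nonempty $J$. The nonnegative function
\[
w_j=\sqrt{R_j}\,(1-\cos(t\log R_j))=a_j-\operatorname{Re}(R_j^{1/2+\mathrm it}-1)
\]
satisfies $\|\bar w_J\|\le\sqrt2\|\bar\xi_J\|$.

Let $f_j=R_j\one\{R_j\le M\}-1$ and $A=\sqrt M\log^2M$. On $\{1/M\le R_j\le M\}$ we have $|t\log R_j|\le1$, so $w_j\ge\sqrt{R_j}\,t^2\log^2(R_j)/3$. Also $a_j^2\le\max(R_j,1)\log^2(R_j)/4$. Thus $0\le f_j-2a_j=a_j^2\le Aw_j$ on this set. It follows that everywhere
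\[
|f_j-2a_j|\le Aw_j+e_j,\qquad e_j=2\sqrt{R_j}\,\one\{R_j>M\}+\one\{R_j<1/M\},
\]
and $\|e_j\|^2\le4\eta b$. Since $2+\sqrt2A\le2A$, we obtain $\|\bar f_J\|\le2A\|\bar\xi_J\|+2\sqrt{\eta b}$. With $\gamma=B\delta+8\eta$ this gives
\begin{equation}\label{eq:short}
\|\bar f_J\|^2\le(\gamma+B/|J|)\,b .
\end{equation}

\emph{Step 2: overlaps have exponential tails.} Let $X=\langle f_I,f_{I'}\rangle/b$, where $I$ and $I'$ are independent and uniform on $\{1,\dots,N\}$. By \eqref{eq:short} and the Cauchy--Schwarz inequality, the bipartite graph of pairs $(i,j)$ with $\langle f_i,f_j\rangle>(\gamma+B/s)b$ has no complete $s\times s$ subgraph. We claim that
\[
\Pr(X>\gamma+B/s)\le3N^{-1/s}\quad\text{for every }s\in\N.
\]
For $s=1$ the probability is zero, and for $s\ge\log N$ the bound exceeds one. For $2\le s<\log N$, the K\H{o}v\'ari--S\'os--Tur\'an bound gives $2N^{-1/s}+s/N$, and $s/N\le N^{-1/2}\le N^{-1/s}$. Taking $s=\lceil B/x\rceil$ yields $\Pr(X>\gamma+x)\le3e^{-\lambda x}$ for all $x>0$, where $\lambda=\log N/(2B)$.

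\emph{Step 3: the second moment.} Put $\rho=nb$. We may assume $\rho\omega\le1$, and then $\rho\le\lambda/2$. Let $L=N^{-1}\sum_j\prod_{m=1}^n(1+f_j(X_m))$, where $X_1,\dots,X_n$ are the observations. This is nonnegative and at most the likelihood ratio of the mixture. Under $P_0^n$ its mean is at least $1-\rho\eta\ge1-\rho\omega/8$. Because $\int f_j\,dP_0\le0$, its second moment is at most
\[
\E e^{\rho X}\le e^{\rho\gamma}\Big(1+\frac{3\rho}{\lambda-\rho}\Big)\le e^{\rho\omega}\le1+2\rho\omega .
\]
Hence $\int(L-1)^2dP_0^n\le\frac94\rho\omega$. The total variation distance is at most $\frac12(\rho\omega/8+\frac32\sqrt{\rho\omega})\le\sqrt{\rho\omega}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

The $Q_v$ are mutually absolutely continuous. By \eqref{eq:tail} and \eqref{eq:G}, every star formed by them satisfies the hypothesis of Lemma~\ref{lem:star} with $\eta=\kappa/(\log M-1)$. Put $\rho=(3r+6)/c$. Choose first $M$, and then $\delta\in(0,1)$ and $N\ge2$, so that $\rho\omega\le\beta^2$.

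Let $b_l=3\eps\,2^l(1-\delta)^l$. A \emph{copy of level $l$ and dimension $k$} is a map $\iota:\{0,1\}^k\to\{0,1\}^K$ that multiplies Hamming distances by $2^l$ and satisfies $G(Q_{\iota(v)},Q_{\iota(w)})\le b_l$ whenever $|v-w|=1$. The identity is a copy of level $0$. If a copy of level $l$ and positive dimension exists, then $2c\eps2^l\le b_l$, so
\begin{equation}\label{eq:levels}
l\le\delta^{-1}\log(3/(2c)).
\end{equation}

\emph{Claim.} For each $k$ there is a $k'=k'(k,N)$ such that any copy of level $l$ and dimension $k'$ yields either a copy of level $l+1$ and dimension $k$, or an $(N,b_l,\delta)$-star formed by one of its vertices and $N$ neighbours.

To prove this, identify the given copy with $\{0,1\}^{k'}$. Each $2k$-subset $\{i_1<j_1<\dots<i_k<j_k\}$ of its coordinates defines a map
\[
v\mapsto\sum_{m=1}^k\big((1-v_m)e_{i_m}+v_me_{j_m}\big),\qquad v\in\{0,1\}^k,
\]
which doubles Hamming distances. Suppose none of these maps is a copy of level $l+1$. Colour each subset by an edge of $\{0,1\}^k$ on whose image $G>b_{l+1}=2(1-\delta)b_l$. For large $k'$, Ramsey's theorem gives a monochromatic set of $kN$ coordinates. Split it into $k$ consecutive blocks of size $N$.

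The common colour is an edge in some direction $m_0$, with specified values $v_m$ for $m\ne m_0$. Fix $i_m<j_m$ in the $m$-th block for each $m\ne m_0$, and let $v^*$ be the sum of the corresponding terms above. For any $i<j$ in block $m_0$, the vertices $v^*+e_i$ and $v^*+e_j$ are the endpoints of the image of that edge, so $G>2(1-\delta)b_l$ between them. These $N$ neighbours of $v^*$ form a star, which proves the claim.

Choose $K$ so large that the claim can be applied more often than \eqref{eq:levels} permits. We then obtain a star at some level $l$, with centre $v$ and leaves $W$. For $w\in W$ we have $H^2(Q_v,Q_w)\ge c\eps2^l\ge cb_l/3$, and in particular $b_l\le6/c$. For $n=\lceil3r/(cb_l)\rceil$ it follows that $nH^2(Q_v,Q_w)\ge r$ and $nb_l\le\rho$. Lemma~\ref{lem:star} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:log}}

We may assume $M\ge e^2$. By symmetry of $\Theta$, all likelihood ratios $dP_\theta/dP_0$ with $\theta\in\Theta$ lie in $[1/M,M]$, so Lemma~\ref{lem:star} applies with $\eta=0$. Put $\delta=3\log(2/c)/\log k$, and let $k_0\ge16$ be so large that $\delta<1$. Define $b_l$ as above.

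We construct sets $U_l$ of signed sums of the generators in \eqref{eq:cube}. The sums have disjoint supports of size $2^l$ and satisfy $G(P_0,P_u)\le b_l$. Start with $U_0=\{\theta_1,\dots,\theta_k\}$. Given $U_l$, take a maximal family of disjoint pairs $\{u,u'\}\subseteq U_l$ with $G(P_u,P_{u'})\le b_{l+1}$. If there are at least $|U_l|/4$ pairs, let $U_{l+1}$ consist of one difference $u-u'$ from each pair. This has the required properties because $G(P_0,P_{u-u'})=G(P_u,P_{u'})$. Otherwise stop, and let $U$ be the set of unpaired elements and $b=b_l$. By maximality, $U$ is a $(|U|,b,\delta)$-star around $P_0$.

As before, \eqref{eq:levels} holds at each level reached, so the construction stops at some $l\le\frac13\log k$. Then $4^l\le\sqrt k$ and $|U|\ge k4^{-l}/2\ge k^{1/4}$. For $u\in U$ we have $cb/3\le c\eps2^l\le h(u)\le b$. Since $c\eps k\le2$, also $b\le3\eps2^l\le6/(c\sqrt k)$. Finally, $\omega\le C^2/\log k$ for a constant $C=C(c,M)$, and Lemma~\ref{lem:star} gives the result.\qed

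\subsection{Undetectable steps accumulate information}

In a location model write $P_\nu=\int P_\theta\,\nu(d\theta)$. In the next lemma the laws $\nu_i$ have finite support, or else the model is that of the shifts $F_t$ on the real line.

\begin{lemma}\label{lem:walk}
Let $V_1,\dots,V_m$ be independent parameters with laws $\nu_i$ such that $H(P_{\nu_i},P_0)\le\Delta$ for all $i$, and let $S=V_1+\dots+V_m$. Then, for every probability measure $Q$,
\[
\E\,\KL(P_S\|Q)\ \ge\ \sum_{i=1}^m\E\big(\sqrt{h(V_i)}-2m\Delta\big)_+^2 .
\]
\end{lemma}

\begin{proof}
Given the $V_i$, draw $X$ from $P_S$, and let $I$ denote mutual information. By the variational formula for $I$ and the independence of the $V_i$,
\[
\E\,\KL(P_S\|Q)\ge I(V_1,\dots,V_m;X)\ge\sum_iI(V_i;X).
\]
Shifting by a draw from $\nu_j$ is a Markov kernel. These kernels commute with each other and with every $T_\theta$, they contract $H$, and each moves $P_0$ by at most $\Delta$. By the triangle inequality, the law $\bar P$ of $X$ is within $m\Delta$ of $P_0$ in the distance $H$. Likewise, its law $\bar P_v$ given $V_i=v$ is within $m\Delta$ of $P_v$. Therefore
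\[
I(V_i;X)=\E\,\KL(\bar P_{V_i}\|\bar P)\ge\E H^2(\bar P_{V_i},\bar P)\ge\E\big(\sqrt{h(V_i)}-2m\Delta\big)_+^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:stat}
For every $k$ and $\kappa\ge1$ there are $N\in\N$, $M\ge e^2$ and $\delta\in(0,1)$ with the following property. Consider a location model with $\KL(P_\theta\|P_0)\le\kappa h(\theta)$ on a convex symmetric set $\Theta$ that contains no $(k,1/(8\kappa))$-cube. For $\eps>0$ let
\[
S_\eps=\{\theta\in k^{-1}\Theta:\ \eps/2<h(\theta)\le\eps\},\qquad f_\theta=\min(dP_\theta/dP_0,M)-1 .
\]
Then there is a set $A_\eps\subseteq S_\eps$ of at most $N$ points such that, for every $\theta\in S_\eps$,
\[
\max_{\vartheta\in A_\eps}\int f_\vartheta\,d(P_\theta-P_0)>\delta\eps .
\]
\end{proposition}

\begin{proof}
Put $\zeta=1/(10k)$ and $\delta=\zeta^2/9$. Choose $M\ge e^2$ with $\kappa/(\log M-1)\le\delta$, and an integer $s\ge4M/\delta$. Let $N$ be a Ramsey number for $k$-subsets, $3^k$ colours and a monochromatic set of size $ks$.

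Call a sequence $\theta_1,\theta_2,\dots$ in $S_\eps$ \emph{elusive} if $\int f_{\theta_i}\,d(P_{\theta_j}-P_0)\le\delta\eps$ for all $i<j$. We show that no elusive sequence has length $N$. The terms of an elusive sequence that cannot be extended then form the required set $A_\eps$. Suppose, to the contrary, that $\theta_1,\dots,\theta_N$ is elusive.

\emph{Step 1: mixtures are close to the null.} Write $R_j=dP_{\theta_j}/dP_0=1+f_j+e_j$, where $f_j=f_{\theta_j}$ and $e_j=(R_j-M)_+$. By \eqref{eq:tail}, $\int e_j\,dP_0\le\delta\eps$. Since $|f_j|\le(\sqrt M+1)|\sqrt{R_j}-1|$, we have
\begin{equation}\label{eq:var}
\int f_j^2\,dP_0\le4M\eps .
\end{equation}
For $i<j$, the bound $f_i\ge-1$ gives
\[
\int f_if_j\,dP_0=\int f_i\,d(P_{\theta_j}-P_0)-\int f_ie_j\,dP_0\le2\delta\eps .
\]
Hence $\int\bar f_J^2\,dP_0\le3\delta\eps$ for every set $J$ of $s$ indices. Let $\nu_J$ be the uniform law on $(\theta_j)_{j\in J}$. From $|(1+\bar f_J+\bar e_J)^{1/2}-1|\le|\bar f_J|+\bar e_J^{1/2}$ we conclude that
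\begin{equation}\label{eq:mix}
H(P_{\nu_J},P_0)\le(\sqrt3+1)\sqrt{\delta\eps}\le\zeta\sqrt\eps .
\end{equation}

\emph{Step 2: some $k$ terms generate a cube.} All signed sums of $k$ terms lie in $\Theta$. As $\Theta$ contains no cube, each subset $\{j_1<\dots<j_k\}$ admits a $z\in\{-1,0,1\}^k$ with
\begin{equation}\label{eq:bad}
h\Big(\sum_iz_i\theta_{j_i}\Big)<\frac{\eps|z|}{8\kappa}.
\end{equation}
Colour the subset by such a $z$. Take a monochromatic set of size $ks$, with colour $z$, and split it into consecutive blocks $J_1,\dots,J_k$ of size $s$. Since $h$ is even, we may assume that $D=\{i:z_i=1\}$ has at least $|z|/2$ elements.

Let $V_i\sim\nu_{J_i}$ be independent, and put $Y=\sum_{i:z_i=-1}V_i$. Conditionally on $Y$, apply Lemma~\ref{lem:walk} to $(V_i)_{i\in D}$ with $Q=P_Y$ and, by \eqref{eq:mix}, $\Delta=\zeta\sqrt\eps$. This gives
\[
\kappa\,\E h\Big(\sum_iz_iV_i\Big)\ge\E\,\KL\big(P_{\sum_{i\in D}V_i}\,\big\|\,P_Y\big)\ge|D|\Big(\frac1{\sqrt2}-\frac15\Big)^2\eps\ge\frac{\eps|z|}8 .
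\]
But every realization of $(V_1,\dots,V_k)$ satisfies \eqref{eq:bad}, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part 1.} There is a $k$ such that no $k^{-1}\Theta_d$ contains a $(k,1/(8\kappa))$-cube. Apply Proposition~\ref{prop:stat} to $\Theta=k^{-1}\Theta_d$, and put $\tau=k^{-2}$. The constants $N,M,\delta$ do not depend on $d$. For $r>0$ let $\eps_j=2^jr/n$, $j\ge1$. Reject if, for some $j$ and some $\vartheta\in A_{\eps_j}$,
\[
\frac1n\sum_{i=1}^nf_\vartheta(X_i)-\int f_\vartheta\,dP_0>\frac{\delta\eps_j}2 .
\]
Each $f_\vartheta$ takes values in an interval of length $M$. If $h(\theta)\le\eps_j$, then \eqref{eq:var} and the inequality $R\le2+2(\sqrt R-1)^2$ give
\[
\int f_\vartheta^2\,dP_\theta\le8M\eps_j+2M^2\eps_j\le4M^2\eps_j .
\]
Under such a $\theta$, Bernstein's inequality bounds the probability of a one-sided deviation of the average by $\delta\eps_j/2$ from its mean by $e^{-an\eps_j}$, where $a=\delta^2/(36M^2)$.

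The size is therefore at most $N\sum_{j\ge1}e^{-a2^jr}$, which is at most $\alpha$ for large $r$. Any $\theta\in\tau\Theta_d$ with $nh(\theta)>r$ belongs to some $S_{\eps_j}$, so the type~II error against it is at most $e^{-anh(\theta)}$. For $nh(\theta)\le r$, the bound \eqref{eq:oracle} is trivial once $C$ is large. Additional randomized rejection raises the size to $\alpha$. The last assertion follows from Remark~\ref{rem:hell}.

\emph{Part 2.} Fix $\tau$. For every $K$, some $\tau\Theta_d$ contains a $(K,c)$-cube, and the differences of its vertices lie in $\tau\Theta_d$. Apply Theorem~\ref{thm:general} with $r=m$ and $\beta=1/m$, and shift the resulting vertex to the origin. For each $m$ we obtain $d_m$, $n_m$ and a finite set $U_m\subseteq\tau\Theta_{d_m}$ such that
\begin{equation}\label{eq:Um}
\min_{u\in U_m}n_mh_{d_m}(u)\ge m,\qquad \min_{u\in U_m}\E_{n_m,d_m,u}\varphi\le\E_{n_m,d_m,0}\varphi+\frac1m
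\end{equation}
for every test $\varphi$. As $h\le2$, we have $n_m\to\infty$. Pass to a subsequence along which $n_m$ increases strictly and $d_m$ does not decrease. Set $d(n)=d_m$ from $n=n_m$ until the next selected sample size, and extend it as a constant to the initial values of $n$.

Given tests $\varphi_n$ of asymptotic size below one, let $u_m\in U_m$ minimize the power of $\varphi_{n_m}$, and put $\theta_n=u_m$ on the same range of $n$. By \eqref{eq:Um}, $nh_{d(n)}(\theta_n)\to\infty$ while $\liminf_n\E_{n,d(n),\theta_n}\varphi_n<1$. By Remark~\ref{rem:hell}, $\varphi_n$ is asymptotically enhanceable.\qed

\subsection{Proof of Theorem~\ref{thm:reg}}

Constants in this proof depend only on $F$, $\alpha$ and $\beta$. Under $\theta$ the responses have law $F*\nu$, where $\nu$ is the law of $x'\theta$.

\emph{Step 1: a substitute for Assumption~\ref{as:kl}.} Let $\Lambda_\sigma$ have density $\ell_\sigma(v)=\frac3{2\sigma}(1+|v|/\sigma)^{-4}$. We claim that, for all $t\in\R$ and $\sigma>0$,
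\begin{equation}\label{eq:KLsm}
\KL(F_t\|F*\Lambda_\sigma)\le C(\sigma+|t|)^q\big(1+\log(1+|t|/\sigma)\big).
\end{equation}
For $R=dP/dQ$, splitting the integral of $R\log R-R+1$ at $R=4$ gives
\[
\KL(P\|Q)\le9H^2(P,Q)+\int_0^\infty P(R>4e^s)\,ds .
\]
Moreover, $P(R>4)\le4H^2(P,Q)$. Take $P=F_t$ and $Q=F*\Lambda_\sigma$. By convexity of $H^2$,
\[
H^2(P,Q)\le\int h_F(t-v)\ell_\sigma(v)\,dv\le C(\sigma+|t|)^q .
\]
This bounds the first term and the integral up to $s_0=4\log(1+|t|/\sigma)$. For $s=s_0+s'$ with $s'\ge0$ we have $e^s\ell_\sigma(v)\ge\ell_{\sigma e^{-s'}}(v-t)$ for all $v$. Hence
\[
P(R>4e^s)\le4H^2(F_t,F_t*\Lambda_{\sigma e^{-s'}})\le C\sigma^qe^{-qs'},
\]
and integration over $s'$ proves \eqref{eq:KLsm}.

Since $q<2$, the right side of \eqref{eq:KLsm} is at most $C\sigma^q(1+|t|/\sigma)^2$. So if $S$ has variance at most $\sigma^2$ and $Q=F_{\E S}*\Lambda_\sigma$, then
\begin{equation}\label{eq:KLvar}
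\E\,\KL(F_S\|Q)\le C\sigma^q .
\end{equation}

\emph{Step 2: small alternatives.} For $0<s\le1$ consider the convex set
\[
\mathcal N_s=\Big\{\nu:\ \int t^2\,\nu(dt)\le s^2,\ \ \nu(|t|\ge\beta s/4)\ge\beta^2/4\Big\}.
\]
Put $c_3=c_1(\beta/4)^q$, so that $h_F(t)\ge c_3s^q$ for $|t|\ge\beta s/4$. Let $m\in\N$, and suppose that some $\nu\in\mathcal N_s$ satisfies $4mH(F*\nu,F)\le(c_3s^q)^{1/2}$. Apply Lemma~\ref{lem:walk} to $m$ independent draws from $\nu$, and \eqref{eq:KLvar} with $\sigma=s\sqrt m$. This gives
\[
m\,\frac{\beta^2}4\,\frac{c_3s^q}4\le Cm^{q/2}s^q ,
\]
which is false for a sufficiently large constant $m$. Therefore $H^2(F*\nu,F)\ge cs^q$ for all $s\le1$ and $\nu\in\mathcal N_s$.

\emph{Step 3: large alternatives.} Let $\mathcal N_\infty=\{\nu:\nu(|t|\ge\beta/2)\ge\beta^2/4\}$, which is convex. Let $\hat F$ be the characteristic function of $F$, and put $\psi(y)=\operatorname{Re}\int_{-1}^1e^{\mathrm i\xi y}\overline{\hat F(\xi)}\,d\xi$. Then $|\psi|\le2$ and
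\[
\int\psi\,d(F-F*\nu)=\int g\,d\nu,\qquad g(t)=\int_{-1}^1|\hat F(\xi)|^2(1-\cos\xi t)\,d\xi .
\]
The function $g$ is continuous and nonnegative, and positive for $t\ne0$. By the Riemann--Lebesgue lemma it has a positive limit at infinity. Thus $\TV(F*\nu,F)$, and with it $H^2(F*\nu,F)$, is bounded away from zero on $\mathcal N_\infty$.

\emph{Step 4: the test.} Le Cam's lemma provides a test of $F$ against $\{F*\nu:\nu\in\mathcal N_s\}$ with errors at most $2e^{-cn\min(s,1)^q}$, for each $s\in\{\infty,1,\frac12,\frac14,\dots\}$. Reject if any of the tests with $n\min(s,1)^q\ge r$ rejects. For a large constant $r$ the size is at most $\alpha$, and it can be raised to $\alpha$ by randomization.

Put $\sigma(\theta)=(\E(x'\theta)^2)^{1/2}$. By the Paley--Zygmund inequality, the law of $x'\theta$ lies in $\mathcal N_s$ if $s/2<\sigma(\theta)\le s\le1$, and in $\mathcal N_\infty$ if $\sigma(\theta)>1$. The type~II error is therefore at most $C\exp(-n\min(\sigma(\theta),1)^q/C)$. Jensen's inequality gives $h(\theta)\le C\min(\sigma(\theta),1)^q$, and the theorem follows from Remark~\ref{rem:hell}.\qed

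\subsection{Proof of Theorem~\ref{thm:design}}

On $\Theta_d$ we have
\[
c_1\E|x'\theta|^q\le h_d(\theta)\le\KL(P_{d,\theta}\|P_{d,0})\le c_2\E|x'\theta|^q ,
\]
so Assumption~\ref{as:kl} holds. If the array has large cubes, rescaling their generators gives (C). Hence, if (C) fails, Part~1 of Theorem~\ref{thm:main} applies.

Now let (C) hold, and fix $\tau$ and an unbounded non-decreasing $d(n)$. For each $m$, let $K$ be given by Theorem~\ref{thm:general} for $r=m$, $\beta=1/m$ and the cube constant $cc_1/c_2$. The variables $w_1,\dots,w_K$ in (C) are bounded and involve only the first $d_m$ covariates, for some $d_m$. For all small $s>0$, the coefficient vectors of $sw_1,\dots,sw_K$ generate a $(K,cc_1/c_2)$-cube in $\tau\Theta_{d_m}$ with edge length $c_2s^q$.

We obtain $n_m$ and $U_m$ satisfying \eqref{eq:Um}. Since $h\le K^2c_2s^q$ on the cube, $n_m\to\infty$ as $s\to0$. We can therefore choose $s$ so that $n_m>n_{m-1}$ and $d(n_m)\ge d_m$. Padding the parameters with zeros does not change their likelihood ratios, so \eqref{eq:Um} persists in dimension $d(n_m)$, and the values of $h$ persist in all larger dimensions. The last paragraph of the proof of Theorem~\ref{thm:main} now applies to the given sequence $d(n)$.\qed

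\end{document}
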